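# Short Proofs of Coreset Bounds for $k$-median and $k$-means

Claude

*Autonomous unpublished manuscript*

## Abstract

In $(k,z)$-clustering we place $k$ centers, and each input point pays the $z$-th power of its distance to the nearest one. A coreset is a small weighted set that predicts the cost of every placement within a factor $1\pm\varepsilon$.

The main theorem of Cohen-Addad, Larsen, Saulpic and Schwiegelshohn [STOC'22] gives Euclidean coresets of size $\tilde O(2^{O(z\log z)}k\varepsilon^{-2}\min(\varepsilon^{-z},k))$. We give a short proof of it from textbook tools, with fewer logarithmic factors. The proof needs no rings or groups, no terminal embedding, no preliminary coreset and no paired sampling. One calculation covers both terms of the minimum and all $z\ge1$.

We also give short proofs of the two lower bounds of that paper:

- $\Omega(k\varepsilon^{-2})$ in Euclidean spaces, with a constant independent of $z$;
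- $\Omega(k\varepsilon^{-2}\log n)$ in finite metrics, and its analogue for doubling metrics.

An appendix extends the upper bound to the now known optimal dependence on $k$.

## 1 Introduction

Let $P$ be a finite set in a metric space and let $S$ be a set of at most $k$ centers, called a *solution*. For $z\ge1$, its cost is
$$\operatorname{cost}(P,S)=\sum_{p\in P}\min_{s\in S}\operatorname{dist}(p,s)^z .$$
The cases $z=1$ and $z=2$ are $k$-median and $k$-means. A coreset is a weighted set that can stand in for $P$ whenever such a cost is evaluated. The basic question is how few points it can have.

Cohen-Addad, Larsen, Saulpic and Schwiegelshohn [CLSS22] used chaining to obtain the first dimension-free Euclidean bound for general $k$ with an essentially quadratic dependence on $1/\varepsilon$. Chaining itself takes only a few lines. Most of their proof prepares the input, controls variances and builds nets. We show that the preparation can be omitted and that the other two tasks have elementary solutions.

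### 1.1 Our Results

Throughout, $z\ge1$ is real, $\log$ has base 2, and all implied constants are absolute.

**Theorem 1 (main theorem).** *Let $k\ge1$ and $0<\varepsilon\le1/2$. Every finite $P\subset\mathbb R^d$ has an $(\varepsilon,k,z)$-coreset of size*
$$2^{O(z)}\cdot k\varepsilon^{-2}\cdot\min\{k,(z/\varepsilon)^z\}\cdot\log(k/\varepsilon)\log^2(1/\varepsilon).$$
*It is a subset of $P$ with positive weights and no offset.*

This contains the upper bound of [CLSS22], whose proof has $\log^5(1/\varepsilon)$ as its last factor. For larger $\varepsilon$, use the coreset for $\varepsilon=1/2$. The two proofs compare as follows.

| Task | In [CLSS22] | Here |
|---|---|---|
| Removing input size and dimension | earlier coreset theorem, terminal embedding | no separate step |
| Bounding the variance | rings, main and outer groups, conditioning | two inequalities valid for every draw |
| Building nets | a terminal embedding at each scale | the perceptron, and planes in $\mathbb R^3$ |
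| Chaining | two processes, two families of nets | one process, one family |

The lower bounds are the following.

**Theorem 2.** *Let $k\ge2$ and $0<\varepsilon<1/2$. There is a Euclidean point set for which every $(\varepsilon,k,z)$-coreset has $\Omega(k\varepsilon^{-2})$ points. The coreset may use arbitrary points, arbitrary real weights and an offset.*

The bound in [CLSS22] is $\Omega(k\varepsilon^{-2}z^{-4})$, for positive weights. Its proof also needs $k\ge2$. This is unavoidable, since for $1$-means the centroid with an offset is an exact coreset.

**Theorem 3.** *Let $k\ge1$, $0<\varepsilon<1/2$ and $n\ge\varepsilon^{-5}$. There is a metric with at most $kn$ points and doubling dimension at most $\log n$, and a set $P$ in it, for which every $(\varepsilon,k,z)$-coreset $Q\subseteq P$ has $\Omega(k\varepsilon^{-2}\log n)$ points. Real weights and an offset are allowed.*

As in the construction of [CLSS22], $n$ measures one of $k$ subinstances. Under their hypothesis $\log k=O(\log n)$, the quantities $\log n$ and $\log(kn)$ have the same order. Taking $n=2^D$ gives $\Omega(kD\varepsilon^{-2})$ for doubling dimension $D\ge5\log(1/\varepsilon)$.

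### 1.2 Overview of our Techniques

**Euclidean lower bounds.** A coreset gives the same answer to all solutions made of unit vectors orthogonal to its span. If the span is small, a trace computation finds two such solutions whose true costs are too far apart.

**Upper bounds.** We sample separately inside each cluster of an optimal solution, half uniformly and half in proportion to cost. No draw can then carry more than twice its share of the cluster's mass or cost. This gives a variance bound that holds for every sample.

It remains to count cost vectors on the sample. We describe a center by its nearest sample point, a direction and a length, and approximate the direction by a few perceptron steps. Once the point and the steps are fixed, the vector of approximate squared distances lies in a subspace of dimension three. This subspace also absorbs the division by the cost of the solution. Rounding the vector then amounts to locating a point among planes in $\mathbb R^3$. The count does not depend on distance scales or weights, so we never have to sort points or solutions by scale.

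**Lower bounds for discrete metrics.** Subtracting the errors of two opposite solutions cancels the offset and leaves a signed sum of weight errors. A fourth-moment estimate shows that one such sum is large.

## 2 Related Work

**Upper bounds.** Cohen-Addad et al. [CLSSS22] and Huang, Li and Wu [HLW24] replaced the $k$ inside the minimum by $k^{z/(z+2)}$. Both use the group framework of [CSS21]. Bansal et al. [BCPSS24] obtained these bounds for $z\in\{1,2\}$ by sensitivity sampling, moving the group structure from the algorithm into the analysis.

The closest simplifications are due to Hu, Huang, Li and Xu [HHLX26] and to Prabhu, Schwiegelshohn and Shyam [PSS26]. Both avoid rings by sampling weighted pairs that reproduce the mass and cost of a cluster exactly. The upper bound of [HHLX26] is for doubling metrics. The Euclidean $k$-median and $k$-means bounds of [PSS26] hold even with capacities, and imply those cases of Theorem 1 up to logarithms. That paper treats $k$-median and higher powers separately. It reaches $\tilde O(k\varepsilon^{-3})$ by composing two coresets with a terminal embedding [NN19] in between.

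Like these two papers, we bound each draw by cluster totals. We need only inequalities, which single points already satisfy, and we sample only once.

Our other ingredients have the following origins.

- The distribution is a stratified form of sensitivity sampling [LS10, FL11, BCPSS24].
- Setting far clusters aside, the variance factor $\min(k,\varepsilon^{-z})$, and symmetrization followed by chaining come from [CSS21, CLSS22].
- Nets that depend on the sample are used in [BCPSS24].
- Lemma 8 is the perceptron argument [Nov62], which Zhang [Zha02] used to bound covering numbers. Related greedy approximations of a center by few input points appear in [CLSSS22, BLST23].

Our contribution is the scale-free net of Lemma 9 and its combination with the unconditional variance bound of Lemma 7.

**Lower bounds.** Bounds that are tight up to logarithms are now known, by longer arguments [HLW24, HHLX26, PSS26]. Section 4 uses the instance of [CLSS22] and its pairs of antipodal centers, but places the centers orthogonally to the coreset. For subset coresets, a comparison of two indistinguishable solutions also appears in the appendix of [HLW26].

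We claim no new method in Section 5. It is a special case of the doubling construction of [HHLX26], with distances chosen to cover all $\varepsilon<1/2$ and $n\ge\varepsilon^{-5}$ uniformly in $z$.

### 2.1 Roadmap

Sections 4 and 5 prove Theorems 2 and 3. Section 6 proves the main theorem and depends only on Section 3. Appendix A derives the sharper dependence on $k$.

## 3 Preliminaries

Write $\operatorname{cost}(p,S)=\operatorname{dist}(p,S)^z$. For a set $Q$ with weights $w$, write $\operatorname{cost}(Q,S)=\sum_{p\in Q}w(p)\operatorname{cost}(p,S)$.

**Definition.** A weighted set $Q$ is an *$(\varepsilon,k,z)$-coreset* for $P$ with offset $\Delta$ if every solution $S$ satisfies
$$|\Delta+\operatorname{cost}(Q,S)-\operatorname{cost}(P,S)|\le\varepsilon\operatorname{cost}(P,S).$$

Suppose $Q$ has nonnegative weights of total $W$, and let $a$ be any point. Since $|\operatorname{dist}(p,S)-\operatorname{dist}(a,S)|\le\operatorname{dist}(p,a)$, Minkowski's inequality gives
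$$\big|\operatorname{cost}(Q,S)^{1/z}-W^{1/z}\operatorname{dist}(a,S)\big|\le\operatorname{cost}(Q,a)^{1/z}.\tag{1}$$

Besides Hoeffding's inequality, we use three standard facts; see [BLM13] for the first two and [Mat02] for the third. Here $\xi$ is a vector of independent uniform signs.

- **Symmetrization.** For independent finitely valued random variables $x_i$ and a uniformly bounded family of functions $f_{i,S}$,
$$\mathbb E\sup_S\Big|\sum_i\big(f_{i,S}(x_i)-\mathbb Ef_{i,S}(x_i)\big)\Big|\le2\,\mathbb E\sup_S\Big|\sum_i\xi_if_{i,S}(x_i)\Big|.$$
- **Finite maxima.** For $N$ vectors $v$ of Euclidean norm at most $r$, we have $\mathbb E\max_v|\langle\xi,v\rangle|\le r\sqrt{2\ln(2N)}$.
- **Cell counting.** Given $N$ inequalities $\ell_i(u)\ge c_i$ with $\ell_i$ linear, the set of satisfied inequalities takes at most $(N+1)^r$ values as $u$ ranges over a space of dimension $r$.

## 4 Lower Bounds in Euclidean Spaces

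*Proof of Theorem 2.* Take $P=\{e_1,\dots,e_d\}\subset\mathbb R^{2d}$, with $d$ chosen below. Let $Q$ be a coreset, $V$ its linear span, and $\Pi$ the orthogonal projection onto $V^\perp$.

First suppose $\varepsilon\le1/8$. Put $q=\lfloor1/(64\varepsilon^2)\rfloor$ and $d=q\lfloor k/2\rfloor=\Omega(k\varepsilon^{-2})$. Assume for contradiction that $|Q|<d/2$.

**Step One: an expensive solution.** Choose a unit vector $g$ orthogonal to both $P$ and $V$. The solution $\{g\}$ costs $2^{z/2}d$.

**Step Two: a cheaper solution.** Split $[d]$ into $\lfloor k/2\rfloor$ blocks of size $q$. For each block $B$, averaging over signs gives a unit vector $v_B=q^{-1/2}\sum_{i\in B}\pm e_i$ with $\|\Pi v_B\|^2\ge q^{-1}\sum_{i\in B}\|\Pi e_i\|^2$. Set
$$s_B=\Pi v_B+\sqrt{1-\|\Pi v_B\|^2}\;g .$$
This is a unit vector in $V^\perp$, because $\langle\Pi v_B,g\rangle=\langle v_B,g\rangle=0$. Let $S$ consist of all the vectors $\pm s_B$, and put $t_i=|\langle e_i,s_B\rangle|$ for $i\in B$. Then
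$$\sum_it_i\ge\sqrt q\sum_B\langle v_B,s_B\rangle=\sqrt q\sum_B\|\Pi v_B\|^2\ge\frac{\sum_{i\le d}\|\Pi e_i\|^2}{\sqrt q}\ge\frac{d-\dim V}{\sqrt q}>4\varepsilon d,$$
where we used $\operatorname{tr}(I-\Pi)=\dim V$. Since $(1-t)^{z/2}\le1-t/2$ on $[0,1]$,
$$\operatorname{cost}(P,S)\le\sum_i(2-2t_i)^{z/2}<(1-2\varepsilon)2^{z/2}d .$$

**Combining the steps.** A point $p\in Q$ is at distance $\sqrt{\|p\|^2+1}$ from every unit vector in $V^\perp$. So $Q$ gives the same estimate for $\{g\}$ and for $S$. This is impossible, as $(1+\varepsilon)(1-2\varepsilon)<1-\varepsilon$.

For $\varepsilon>1/8$ it suffices to show $|Q|\ge k$ when $d=k$. Otherwise some $e_i$ lies outside $V$. The solution $P$ has cost $0$, hence estimate $0$. Replace its center $e_i$ by the reflection $e_i-2\Pi e_i$. The estimate is unchanged but the cost becomes positive, a contradiction. ∎

## 5 Lower Bounds for Discrete Metrics

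If $\varepsilon^2\le1/96$, let $q$ be the largest power of two not exceeding $1/(48\varepsilon^2)$. Otherwise let $q=1$. In both cases $\varepsilon^{-2}/96\le q\le\varepsilon^{-2}/4$. Put $L=\lfloor\frac15\log n\rfloor\ge1$ and $U=[L]\times[q]$. For $u\in\mathbb R^U$, write $u(F)=\sum_{p\in F}u_p$.

### 5.1 A technical lemma

**Lemma 4.** *There is a family $\mathcal F$ of at most $q^22^L$ subsets of $U$ with the following property. If $u\in\mathbb R^U$ has $\mu$ coordinates equal to $-1$, then $|u(F)|\ge2\varepsilon\mu$ for some $F\in\mathcal F$.*

*Proof.* If $q=1$, take all subsets. Otherwise identify $[q]$ with the field $\mathbb F_q$, written as bit vectors. For uniform $a,b\in\mathbb F_q$, let $h(x)=(-1)^{a\cdot x+b\cdot x^3}$, as in [ABI86].

Clearly $\mathbb E\,h(x)h(x')=0$ for $x\ne x'$. A product $h(x_1)\cdots h(x_4)$ has mean zero unless $\sum x_i=\sum x_i^3=0$. These equations give $(x_1+x_2)(x_1+x_3)(x_2+x_3)=0$, so the four arguments form two equal pairs. Thus $Z=\langle h,v\rangle$ satisfies $\mathbb EZ^2=\|v\|_2^2$ and $\mathbb EZ^4\le3\|v\|_2^4$ for every $v\in\mathbb R^q$. Hölder's inequality $\mathbb EZ^2\le(\mathbb E|Z|)^{2/3}(\mathbb EZ^4)^{1/3}$ yields
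$$\mathbb E|Z|\ge\|v\|_2/\sqrt3\ge\|v\|_1/\sqrt{3q}\ge4\varepsilon\|v\|_1 .$$
Summing over the rows $u_\ell$ of $u$, some $h$ has $\sum_\ell|\langle h,u_\ell\rangle|\ge4\varepsilon\mu$.

Let $\mathcal F$ consist of the sets $F=\{(\ell,x):h(x)=\tau_\ell\}$, over all $a,b$ and all $\tau\in\{\pm1\}^L$. This family is closed under complements. Choosing $\tau_\ell$ as the sign of $\langle h,u_\ell\rangle$ gives $u(F)-u(U\setminus F)\ge4\varepsilon\mu$, so one of these two sets works. ∎

### 5.2 The subinstance

Work in $\mathbb R^U$ with the metric $\|x-y\|_\infty^{1/z}$. Put a client at $-2e_p$ for each $p\in U$. Put candidate centers at $c_F^\pm=\mathbf 1\pm2\cdot\mathbf 1_F$ for each $F\in\mathcal F$. Then
$$\operatorname{cost}(p,c_F^\pm)=3\pm2\cdot\mathbf 1_F(p).$$
The diameter is at most $5$. The number of points is at most $qL+2q^22^L\le3n/16$, because $q^2\le n^{4/5}/16$ and $2^L\le n^{1/5}$.

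### 5.3 Combining the copies

*Proof of Theorem 3.* Take $k$ copies, with distance $5|i-j|$ between points of copies $i\ne j$. Let $P$ be the set of all $kqL$ clients. A ball of radius below $10$ meets at most three copies, so it has at most $n$ points. A larger ball is a run of consecutive copies and is covered by three balls of half the radius. Hence the doubling dimension is at most $\log n$.

Let a coreset omit $\mu$ clients, and put $u_p=w(p)-1$, with $w=0$ on omitted clients. Apply Lemma 4 in copy $j$ to get a set $F_j$. Let $S^+$ use the center $c_{F_j}^{\pm}$ whose sign is that of $u(F_j)$, and let $S^-$ use the opposite one. Every client is served within its own copy.

The signed errors of the coreset on these two solutions differ by $4\sum_j|u(F_j)|\ge8\varepsilon\mu$. Their true costs add up to $6|P|$. Therefore $8\varepsilon\mu\le6\varepsilon|P|$, and the coreset keeps at least $|P|/4=\Omega(k\varepsilon^{-2}\log n)$ clients. ∎

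## 6 Algorithm

### 6.1 Sampling and General Outline

Fix an optimal solution and let $\Phi$ be its cost. If $\Phi=0$, then $P$ has at most $k$ distinct points and we are done. Otherwise let $C_j$ be its nonempty clusters, with centers $a_j$, sizes $n_j$ and costs $\Phi_j=\operatorname{cost}(C_j,a_j)$. Set
$$T=\min\{k,(z/\varepsilon)^z\},\qquad m=\big\lceil16^z\,kT\varepsilon^{-2}\log(k/\varepsilon)\log^2(1/\varepsilon)\big\rceil .$$

> **Algorithm 1.** From each cluster $C_j$, draw $m_j=\lceil m/k+m\Phi_j/\Phi\rceil$ points independently from the distribution
> $$\pi_j(p)=\frac1{2n_j}+\frac{\operatorname{cost}(p,a_j)}{2\Phi_j},$$
> or from the uniform distribution if $\Phi_j=0$. Give a drawn point $p$ the weight $1/(m_j\pi_j(p))$. Call this sample $Q_j$ and output $Q=\bigcup_jQ_j$.

List the draws as $x_1,\dots,x_M$, with weights $w_1,\dots,w_M$. Then $m\le M\le3m$ and $\mathbb E\operatorname{cost}(Q_j,S)=\operatorname{cost}(C_j,S)$. Every draw from $C_j$ satisfies
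$$w_i\le\frac{2n_j}{m_j},\qquad w_i\operatorname{cost}(x_i,a_j)\le\frac{2\Phi_j}{m_j}.\tag{2}$$

Call $C_j$ *far* from $S$ if $\operatorname{cost}(C_j,S)>(z/\varepsilon)^z\Phi_j$, and *near* otherwise. This does not depend on the sample. We prove one lemma for each kind of cluster.

**Lemma 5.** *With probability at least $3/4$, for every $S$ and every $C_j$ far from $S$,*
$$|\operatorname{cost}(Q_j,S)-\operatorname{cost}(C_j,S)|\le8\varepsilon\operatorname{cost}(C_j,S).$$

**Lemma 6.** *We have*
$$\mathbb E\sup_S\frac{\big|\sum_{j\text{ near}}(\operatorname{cost}(Q_j,S)-\operatorname{cost}(C_j,S))\big|}{\operatorname{cost}(P,S)}=O(\varepsilon).$$

*Proof of Theorem 1.* By the two lemmas and Markov's inequality, $Q$ is an $(O(\varepsilon),k,z)$-coreset with probability at least $1/2$. It has at most $3m$ points. Dividing $\varepsilon$ by an absolute constant multiplies $m$ by $2^{O(z)}$. ∎

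### 6.2 Far Clusters

*Proof of Lemma 5.* Let $\theta_jn_j$ be the total weight of $Q_j$. By (2), $\theta_j$ is an average of $m_j\ge m/k$ independent variables in $[0,2]$ with mean $1$. By Hoeffding's inequality, all clusters satisfy $|\theta_j-1|\le\varepsilon$, except with probability at most $2ke^{-\varepsilon^2m/(2k)}\le1/4$.

Let $C_j$ be far, and write $c=\operatorname{cost}(C_j,S)$ and $\hat c=\operatorname{cost}(Q_j,S)$. Apply (1) with $a=a_j$, once to $Q_j$ and once to $C_j$ with all weights equal to $\theta_j$. The two sets have the same total weight, and each has cost at most $2\Phi_j$ at $a_j$. Hence
$$|\hat c^{1/z}-(\theta_jc)^{1/z}|\le2(2\Phi_j)^{1/z}\le\frac{2\varepsilon}z(2c)^{1/z}.$$
Since $\theta_j\le2$ and $t\mapsto t^z$ is convex,
$$|\hat c-\theta_jc|\le2c\big((1+2\varepsilon/z)^z-1\big)\le2c(e^{2\varepsilon}-1)\le7\varepsilon c.$$
Adding $|\theta_jc-c|\le\varepsilon c$ completes the proof. ∎

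### 6.3 Bounding the Variance

Define $y(S)\in\mathbb R^M$ by $y_i(S)=w_i\operatorname{cost}(x_i,S)/\operatorname{cost}(P,S)$ if $x_i$ was drawn from a near cluster, and $y_i(S)=0$ otherwise.

**Lemma 7.** *For every sample and every $S$, we have $\|y(S)\|^2\le\sigma^2:=8\cdot9^z\,T/m$.*

*Proof.* Put $b_j=\max\{\operatorname{cost}(C_j,S),\Phi_j\}$. By (1), $n_j^{1/z}\operatorname{dist}(a_j,S)\le2b_j^{1/z}$. Together with (2), this shows that each draw from $C_j$ has
$$w_i\operatorname{cost}(x_i,S)\le\big(w_i^{1/z}\|x_i-a_j\|+w_i^{1/z}\operatorname{dist}(a_j,S)\big)^z\le2\cdot3^z\,b_j/m_j .$$

As $\Phi\le\operatorname{cost}(P,S)$, each $b_j$ is at most $\operatorname{cost}(P,S)$, and $\sum_jb_j\le2\operatorname{cost}(P,S)$. From $m_j\ge m/k$ we get $b_j/m_j\le k\operatorname{cost}(P,S)/m$. For a near cluster, $m_j\ge m\Phi_j/\Phi$ also gives $b_j/m_j\le(z/\varepsilon)^z\Phi/m$. Thus near clusters have $b_j/m_j\le T\operatorname{cost}(P,S)/m$, and
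$$\|y(S)\|^2\le\frac{4\cdot9^z}{\operatorname{cost}(P,S)^2}\sum_{j\text{ near}}b_j\cdot\frac{b_j}{m_j}\le\frac{8\cdot9^z\,T}m .\qquad∎$$

### 6.4 Small Clustering Nets

In this subsection $x_1,\dots,x_M\in\mathbb R^d$ and $w_1,\dots,w_M>0$ are arbitrary, with $M\ge2$.

**Lemma 8.** *For $0<\beta\le1$ there is a set of at most $(2M+1)^{1/\beta^2}$ vectors that contains, for every unit vector $v$, some $v'$ with $|\langle x_i,v-v'\rangle|\le\beta\|x_i\|$ for all $i$.*

*Proof.* Start from $v'=0$. While some $i$ violates the condition, add $\pm\beta x_i/\|x_i\|$ to $v'$, with the sign of $\langle x_i,v-v'\rangle$. Each step lowers $\|v-v'\|^2$ by more than $2\beta^2-\beta^2=\beta^2$. So there are at most $1/\beta^2$ steps, each chosen from at most $2M$ possibilities. ∎

**Lemma 9.** *For $0<\alpha\le1$ there is a set $\mathcal N\subset\mathbb R^M$ with $\ln|\mathcal N|=O(kz^2\alpha^{-2}\log M)$ and the following property. For every solution $S$ and every $\lambda>0$, writing $f_i=\lambda w_i\operatorname{cost}(x_i,S)$, some $\hat f\in\mathcal N$ satisfies*
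$$|\hat f_i-f_i|\le\alpha f_i+\alpha/M\qquad\text{for all $i$ with }f_i\le1 .$$

*Proof.* **One center.** Given a center $s$, take the sample point nearest to $s$ as the origin. Write $s=\rho v$ with $\rho\ge0$ and $\|v\|=1$. Then $\rho\le\|x_i-s\|$, and hence $\|x_i\|\le2\|x_i-s\|$, for all $i$. Take $v'$ from Lemma 8 with $\beta=\alpha/(4z)$, and put
$$u^s_i=\|x_i\|^2-2\rho\langle x_i,v'\rangle+\rho^2 .$$
This differs from $\|x_i-s\|^2$ by at most $2\beta\rho\|x_i\|\le(\alpha/z)\|x_i-s\|^2$. So $u^s_i\ge0$ and
$$(u^s_i)^{z/2}\in(1\pm\alpha)\operatorname{cost}(x_i,s).\tag{3}$$
The vector $u^s$ lies in the span of $(\|x_i\|^2)_i$, $(\langle x_i,v'\rangle)_i$ and the all-ones vector. This subspace depends only on the origin and on $v'$. As $s$ varies, at most $M(2M+1)^{16z^2/\alpha^2}$ subspaces occur.

**Rounding.** Let $\Gamma$ be the set of multiples of $\alpha/M$ in $[0,2]$. For $t\ge0$, let $[t]$ be the largest element of $\Gamma$ not exceeding $t$. For a nonnegative vector $u$, put $\operatorname{rd}(u)=([w_iu_i^{z/2}])_i$.

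This vector is determined by which of the inequalities $u_i\ge(\gamma/w_i)^{2/z}$ hold, for $i\le M$ and $\gamma\in\Gamma$. There are at most $3M^2/\alpha$ of them. By cell counting, $\operatorname{rd}$ takes at most $(4M^2/\alpha)^3$ values on each of our subspaces.

**All centers.** Let $\mathcal N$ consist of the coordinatewise minima of $k$ such values, with repetitions allowed. Then
$$|\mathcal N|\le\big(M(2M+1)^{16z^2/\alpha^2}(4M^2/\alpha)^3\big)^k,$$
which is the claimed size. Given $S$ and $\lambda$, take $\hat f=\min_{s\in S}\operatorname{rd}(\lambda^{2/z}u^s)\in\mathcal N$. Rounding is monotone, so (3) gives $\hat f_i=[t_i]$ for some $t_i\in(1\pm\alpha)f_i$. If $f_i\le1$, then $t_i\le2$, and rounding changes it by at most $\alpha/M$. ∎

### 6.5 Chaining and the Proof of Lemma 6

An *$\alpha$-net* for $Y\subset\mathbb R^M$ is a set that has a point within Euclidean distance $\alpha$ of each $y\in Y$. The next lemma is Dudley's chaining bound [Dud67] in the form we need.

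**Lemma 10.** *Let $K\ge1$. Suppose $Y$ lies in the unit ball of $\mathbb R^M$ and has an $\alpha$-net of size at most $e^{K/\alpha^2}$ for each $0<\alpha\le1$. Then for every integer $H\ge1$,*
$$\mathbb E\sup_{y\in Y}|\langle\xi,y\rangle|\le2^{-H}\sqrt M+7H\sqrt K .$$

*Proof.* Let $y^0=0$, and let $y^h$ approximate $y$ in the $2^{-h}$-net. Write
$$y=(y-y^H)+\sum_{h=1}^H(y^h-y^{h-1}).$$
The first term contributes at most $2^{-H}\sqrt M$, by Cauchy–Schwarz. The $h$-th difference has norm at most $3\cdot2^{-h}$ and takes at most $e^{2K4^h}$ values. By the bound on finite maxima, it contributes at most $3\cdot2^{-h}\sqrt{2\ln2+4K4^h}\le7\sqrt K$. ∎

*Proof of Lemma 6.* Fix the sample. By Lemma 7, the vectors $y(S)/\sigma$ lie in the unit ball, so their coordinates are at most $1$. Apply Lemma 9 with accuracy $\alpha/2$ and $\lambda=1/(\sigma\operatorname{cost}(P,S))$. Then set the coordinates of the far clusters to zero; there are at most $2^k$ possible sets of far clusters. The resulting vector is within $\alpha/2+\alpha/(2\sqrt M)\le\alpha$ of $y(S)/\sigma$. So Lemma 10 applies with $K=O(kz^2\log m)$, whatever the sample.

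The quantity in Lemma 6 is $\mathbb E\sup_S|\sum_i(y_i(S)-\mathbb Ey_i(S))|$. By symmetrization it is at most
$$2\sigma\big(2^{-H}\sqrt M+7H\sqrt K\big).\tag{4}$$

We have $\sigma\sqrt M\le5\cdot3^z\sqrt T$ and $T\le(z/\varepsilon)^z$. So some $H=O(z^2\log(1/\varepsilon))$ makes the first term at most $\varepsilon$. Since $T\le k$, we have $\log m=O(z\log(k/\varepsilon))$. The second term is therefore
$$O\Big(z^{7/2}\,3^z\sqrt{kT\log(k/\varepsilon)/m}\;\log(1/\varepsilon)\Big)=O\big(z^{7/2}(3/4)^z\varepsilon\big)=O(\varepsilon).\qquad∎$$

This completes the proof of Theorem 1.

**Remark.** Optimality was used only through $\Phi\le\operatorname{cost}(P,S)$ in Lemma 7. Starting from a $\gamma$-approximate solution multiplies $\sigma$ by at most $\gamma$. A $2^{O(z)}$-approximation, as used in [CLSS22], therefore gives the same size bound.

## A The Sharper Dependence on $k$

This appendix is not needed for Theorem 1. It shows that the same method recovers the later bound of [CLSSS22, HLW24].

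**Theorem 11.** *For $0<\varepsilon\le1/2$, every finite $P\subset\mathbb R^d$ has an $(\varepsilon,k,z)$-coreset of size $2^{O(z)}k^{1+z/(z+2)}\varepsilon^{-2}\log^3(k/\varepsilon)$.*

*Proof.* Put $R=k^{1/(z+2)}$ and redefine $T=R^z=k/R^2$. Run Algorithm 1 with a parameter $m\ge4k$, and let $\eta=\sqrt{kT\log^3m/m}$. Now call $C_j$ far if $\operatorname{cost}(C_j,S)>T\Phi_j$.

Lemma 7 still holds, since near clusters have $b_j/m_j\le T\Phi/m$. Apply (4) with $H=\lceil\log m\rceil$, and then Markov's inequality. With probability at least $3/4$, the near clusters cause relative error at most $2^{O(z)}\eta$. By Hoeffding's inequality, all $|\theta_j-1|\le\eta$ with probability at least $3/4$.

**One far cluster.** Fix $j$, write $a=a_j$ and $\mu=m_j$, and consider only the draws from $C_j$. For a solution $S$ from which $C_j$ is far, put $c=\operatorname{cost}(C_j,S)$ and
$$\kappa_i=\tfrac13\Big(\frac{\mu w_i}{2c}\Big)^{1/z},\qquad r_i=\kappa_i\operatorname{dist}(x_i,S),\qquad t_i=\kappa_i\operatorname{dist}(a,S),\qquad f_i=r_i^z-t_i^z .$$
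By (1), $n_j\operatorname{cost}(a,S)\le2^zc$. With (2), this gives $t_i\le2/3$ and $\kappa_i\|x_i-a\|\le1/(3R)$. Hence $r_i\le1$ and $|f_i|\le z/R$.

Let $Z_j$ be the supremum of $|\mu^{-1}\sum_i(f_i-\mathbb Ef_i)|$ over these solutions. Expanding the definitions gives
$$|\operatorname{cost}(Q_j,S)-c|\le\big(2\cdot3^zZ_j+2^z|\theta_j-1|\big)\,c.\tag{5}$$

**A net for $f$.** For a center $s$, again take the nearest draw as the origin. Split each vector as $x=x^\parallel+x^\perp$, along and orthogonal to the span of $a$. Then $\|x_i^\perp\|\le\|x_i-a\|$. Also $s^\perp=\rho v$ with $\|v\|=1$ and $0\le\rho\le\|x_i-s\|$. Apply Lemma 8 to the $x_i^\perp$ with $\beta=\alpha/2$, and put
$$u_i^s=\|x_i\|^2-2\langle x_i^\parallel,s^\parallel\rangle-2\rho\langle x_i^\perp,v'\rangle+\|s\|^2 .$$
The vector $u^s$ lies in one of at most $\mu(2\mu+1)^{4/\alpha^2}$ subspaces of dimension at most four. Moreover,
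$$\big|u_i^s-\|x_i-s\|^2\big|\le\alpha\|x_i-s\|\,\|x_i-a\|.$$
So $\kappa_i\sqrt{\max(u_i^s,0)}$ is within $\alpha/(3R)$ of $\kappa_i\|x_i-s\|$.

Round these numbers down to the multiples of $\alpha/(3R)$ in $[0,1]$, and take the minimum over $s\in S$. This approximates $r$ within $2\alpha/(3R)$ in every coordinate. The factor of $\kappa_i$ that depends on $S$ only rescales $u^s$. So cell counting, as in Lemma 9, leaves $\exp(O(k\alpha^{-2}\log m))$ outcomes.

The vector $t$ lies on a fixed line segment in $[0,1]^\mu$, so $O(R/\alpha)$ points of that segment approximate it coordinatewise within $\alpha/(3R)$. Together, the two approximations determine every $f_i$ within $\alpha z/R$.

**Conclusion.** Lemma 10 therefore applies to the vectors $Rf/(z\sqrt\mu)$, with $K=O(k\log m)$ and $H=\lceil\log m\rceil$. Symmetrization and $\mu\ge m/k$ give
$$\mathbb EZ_j=O\Big(\frac zR\sqrt{k\log^3m/\mu}\Big)=O(z\eta).$$
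Changing one draw changes $Z_j$ by at most $2z/(R\mu)$. The bounded differences inequality [BLM13] gives
$$\Pr[Z_j>\mathbb EZ_j+\tau]\le\exp\big(-\tau^2R^2\mu/(2z^2)\big).$$
Take $\tau=(z/R)\sqrt{2\ln(4k)/\mu}=O(z\eta)$. Then all $Z_j$ are $O(z\eta)$ with probability at least $3/4$.

With probability at least $1/4$, all three events occur. By (5), the relative error is then at most $2^{O(z)}\eta$ for every solution. This is at most $\varepsilon$ for some $m=2^{O(z)}kT\varepsilon^{-2}\log^3(k/\varepsilon)$. ∎
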